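\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Br}{\mathrm{Br}}
\newcommand{\fix}{\mathrm{Fix}(\theta)}
\newcommand{\twist}{\mathfrak{I}(\theta)}
\newcommand{\iot}{\iota(\theta)}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ul}{\underline}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Twisted identities beyond the no odd flip property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\theta$ be an involutive automorphism of a Coxeter system $(W,S)$. If $\theta$ flips no edge with an odd label, the Bruhat order on the twisted identities $\theta(w^{-1})w$ is known to be graded, and its open intervals are PL balls or spheres. We study what happens without this hypothesis. For simply laced and for affine groups we determine exactly when the poset is graded. For finite groups we prove that the open intervals are always PL balls or spheres. In general, every finite complex occurs as an interval up to suspension and homotopy, even in a graded poset of twisted identities. Four questions of Hultman are answered as a consequence.
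\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system of finite rank, and let $\theta$ be an automorphism of $(W,S)$ with $\theta^2=\mathrm{id}$. The sets of {\em twisted identities} and {\em twisted involutions} are
\[
\iot=\{\theta(w^{-1})w\mid w\in W\}\quad\subseteq\quad\twist=\{w\in W\mid \theta(w)=w^{-1}\}.
\]
Write $\Br(X)$ for the Bruhat order restricted to $X\subseteq W$. Hultman \cite{H1,H2} proved that $\Br(\twist)$ is graded, with a rank function $\rho$ which equals half the length on $\iot$, and that its open intervals are PL spheres. In \cite{H3} he asked when $\Br(\iot)$ is graded, and what the topology of its intervals is.

An interval of $\Br(\iot)$ is {\em full} if it is also an interval of $\Br(\twist)$. Say that $\Br(\iot)$ has the {\em ball--sphere property} if every open interval $(u,v)$ is a PL sphere of dimension $\rho(v)-\rho(u)-2$ when $[u,v]$ is full, and a PL ball of that dimension otherwise. This property implies gradedness.

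The main theorems of \cite{H3} assume the {\em no odd flip (NOF) property}: the order of $s\theta(s)$ is even or infinite whenever $\theta(s)\ne s\in S$. They state that $\Br(\iot)$ is then graded and that its non-full intervals are $\Z$-acyclic. Under the same hypothesis, Abdallah, Hansson and Hultman \cite{AHH} established the ball--sphere property, extending work of Can, Cherniavsky and Twelbeck \cite{CCT} in type $A_{2n-1}$. Much less is known when NOF fails. Hansson \cite{Ha} proved gradedness in type $A_{2n}$, and hence for all finite $W$. On the other hand, $\widetilde A_2$ and some other groups of rank three give posets that are not graded \cite{H3}.

We prove the following.
\begin{itemize}
\item For simply laced $W$, Theorem \ref{th:laced} gives a condition on the Coxeter graph which is necessary and sufficient for $\Br(\iot)$ to be graded. It is satisfied by some infinite irreducible groups without the NOF property.
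\item If $W$ is finite, the ball--sphere property holds for every $\theta$ (Theorem \ref{th:finite}).
\item Suppose $W$ is irreducible, and is either affine, or simply laced with no triangle in its graph, or given by a tree with labels at most $4$. Then gradedness and the ball--sphere property are equivalent, and they hold if and only if $W$ is finite or $\theta$ has the NOF property (Corollary \ref{co:affine}). In particular, trees need not give graded posets, which answers \cite[Question 6.2]{H3}.
\item Every finite complex has an iterated suspension which is homotopy equivalent to an interval in some graded $\Br(\iot)$ (Theorem \ref{th:universal}). This answers \cite[Questions 6.4--6.6]{H3}: there are graded intervals which are neither acyclic nor homotopy spheres, and the M\"obius function is unbounded.
\end{itemize}
We do not characterise gradedness for arbitrary edge labels, although the sufficient condition in Theorem \ref{th:criterion} applies to all Coxeter groups.

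Section \ref{se:prel} contains background material and two lemmas on twisted identities. Finite groups are treated in Section \ref{se:finite}, gradedness in Section \ref{se:graded}, and the realisation of homotopy types in Section \ref{se:universal}. Section \ref{se:open} records what remains open.

\section{Preliminaries}\label{se:prel}

\subsection{Posets and PL topology}
Topological statements about a finite poset $Q$ refer to its order complex $\Delta(Q)$. The empty poset counts as the sphere of dimension $-1$. See \cite{Bj} for poset topology, and \cite[Chapter 3]{RS} for the facts about regular neighbourhoods used in the next proof.

\begin{lemma}\label{le:PL}
Let $Q$ be a poset which is a PL $d$-sphere, and let $Z\subseteq Q$ be non-empty and collapsible. Then $Q\setminus Z$ is non-empty. If $Q\setminus Z$ is a PL $d$-manifold, possibly with boundary, then it is a PL ball.
\end{lemma}
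\begin{proof}
The derived neighbourhood of the full subcomplex $\Delta(Z)$ is a regular neighbourhood of a collapsible complex, hence a PL $d$-ball. By Newman's theorem, the closure of its complement is a PL $d$-ball too. That closure is the derived neighbourhood of $\Delta(Q\setminus Z)$, so $Q\setminus Z\neq\emptyset$. Finally, a regular neighbourhood of a compact $d$-manifold in a $d$-sphere is obtained by adding a collar, and is therefore PL homeomorphic to the manifold.
\end{proof}

\subsection{Roots and Bruhat order}
We use \cite{BB} as a general reference. Let $\Phi$ be the root system of the geometric representation, with simple roots $\alpha_s$ and bilinear form $(\alpha_s,\alpha_t)=-2\cos(\pi/m(s,t))$. Thus all roots satisfy $(\beta,\beta)=2$. The reflection in $\beta$ is $s_\beta$, and $\beta_s$ denotes the coefficient of $\alpha_s$ in $\beta$. We write $s\sim t$ for adjacency in the Coxeter graph, and call $W$ {\em simply laced} if all edges have label $3$. For $J\subseteq S$, the parabolic subgroup $W_J$ has roots $\Phi_J$ and, if it is finite, longest element $w_J$.

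Put $N(w)=\{\beta\in\Phi^+\mid w^{-1}\beta<0\}$. A word $s_1\cdots s_k$ for $w$ is reduced if and only if the roots $s_1\cdots s_{i-1}\alpha_{s_i}$ are all positive, in which case they form $N(w)$.

Call a finite set of roots {\em convex} if it is the intersection of $\Phi$ with one or more open linear half-spaces. The sets $N(w)$ are convex. Two non-opposite roots with inner product at most $-2$ have infinitely many roots in their positive span. Hence, for $\beta,\beta'$ in a convex set $\Psi$,
\begin{equation}\label{eq:convex}
(\beta,\beta')>-2,\qquad\text{and}\qquad(\beta,\beta')=-1\ \Longrightarrow\ \beta+\beta'\in\Psi.
\end{equation}

Label each covering relation $g<gs_\beta$ in $\Br(W)$ by the positive root $\beta$. We need three results of Dyer.

\begin{theorem}[{\cite[Proposition 4.3]{D2}, \cite[Lemma 3.1 and Theorem 1.4]{D1}}]\label{th:dyer}\
\begin{enumerate}
\item[(i)] For every reflection order on $\Phi^+$, this labelling is an EL-labelling.
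\item[(ii)] The four labels in an interval of length two lie in a plane.
\item[(iii)] Let $W'$ be a reflection subgroup with roots $\Phi'$, regarded as a Coxeter group with positive system $\Phi'\cap\Phi^+$. Each coset $uW'$ has a unique element $u_0$ with $u_0(\Phi'\cap\Phi^+)\subseteq\Phi^+$. For $g\in W'$ and $\beta\in\Phi'$, we have $g<gs_\beta$ in $\Br(W')$ if and only if $u_0g<u_0gs_\beta$ in $\Br(W)$.
\end{enumerate}
\end{theorem}

The automorphism $\theta$ acts linearly by $\theta\alpha_s=\alpha_{\theta(s)}$. A root $\gamma$ is {\em fixed} if $\theta\gamma=\gamma$. The fixed subgroup $\fix$ is a Coxeter group, generated by the elements $w_J$ where $J=\{s,\theta(s)\}$ and $W_J$ is finite. Reduced words in these generators expand to reduced words in $W$ \cite{He,St}.

\subsection{Twisted involutions}
Intervals in $\Br(W)$ and $\Br(\twist)$ are written $[u,v]_W$ and $[u,v]_\I$. Intervals without a subscript are taken in $\Br(\iot)$.

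We recall the formalism of \cite{H2} and \cite[Section 2]{H3}. For $z\in\twist$ and $s\in S$, let $z\ul s=\theta(s)zs$ if this differs from $z$, and $z\ul s=zs$ otherwise. Steps of the first kind change the length by two. Every twisted involution has the form $e\ul s_1\cdots\ul s_k$. The least possible $k$ is its rank $\rho$, and the expression is then {\em reduced}. A reduced expression represents a twisted identity exactly when all its steps are of the first kind. In particular, if $\Br(\iot)$ is graded, its rank function is $\rho=\ell/2$.

Fix a reduced expression for $z\in\twist$. The {\em subword property} (\cite[Theorem 2.8]{H3} and its proof) says that the twisted involutions below $z$ are those represented by its reduced subwords.

To $z\in\twist$ we attach the linear involution $\sigma_z=\theta\circ z$. If $z=\theta(w^{-1})w$, then $\sigma_z=w^{-1}\theta w$. The following lemma is Springer's \cite[Proposition 3.3]{Sp}. We include the argument because $W$ may be infinite.

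\begin{lemma}\label{le:springer}
Each $z\in\twist$ can be written $z=\theta(w^{-1})w_Iw$, where $\ell(z)=\ell(w_I)+2\ell(w)$ and $w_I\alpha_s=-\alpha_{\theta(s)}$ for all $s\in I$. Consequently, $z\in\iot$ if and only if $\sigma_z$ negates no root.
\end{lemma}
\begin{proof}
Let $I$ be the right descent set of $z$. If $\theta(s)zs\ne z$ for some $s\in I$, apply induction to $\theta(s)zs$. Otherwise $z\alpha_s=-\alpha_{\theta(s)}$ for all $s\in I$, so $zw_I\alpha_s>0$ for $s\in I$. For $s\notin I$, the root $zw_I\alpha_s$ differs from the positive root $z\alpha_s\notin\Phi_{\theta(I)}$ by a vector in the span of $\Phi_{\theta(I)}$, so it is positive as well. Hence $z=w_I$.
\end{proof}

Call $w$ {\em admissible} if $N(w)\cap\theta N(w)=\emptyset$. Equivalently, $u=\theta(w^{-1})w$ has length $2\ell(w)$. We then say that $w$ is a {\em half} of $u$. For a half $w$ of $u$ and a positive fixed root $\gamma$, define
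\[
z(w,\gamma)=\theta(w^{-1})s_\gamma w=us_{w^{-1}\gamma}.
\]
This element lies in $\twist\setminus\iot$, since its linear involution negates $w^{-1}\gamma$. Admissibility gives $w^{-1}\gamma>0$, and $uw^{-1}\gamma=\theta(w^{-1}\gamma)>0$, so $z(w,\gamma)>u$.

If $J=\{s,\theta(s)\}$ and $m(s,\theta(s))$ is odd, possibly $1$, then $w_J$ is the reflection in a positive fixed root, which we denote by $\tau_J$.

\begin{lemma}\label{le:minimal}
Suppose $u\in\iot$, $z\in\twist\setminus\iot$ and $u<z$. Then $z(w,\tau_J)\le z$ for some half $w$ of $u$ and some $J$ as above. If $z$ covers $u$ in $\Br(\twist)$ and $|J|=2$, then $N(w)$ contains $\alpha_s$ for some $s\in J$.
\end{lemma}
\begin{proof}
Write $z=\theta(k^{-1})w_Ik$ as in Lemma \ref{le:springer}, so that $I\ne\emptyset$. A reduced expression for $w_I$, followed by a reduced word for $k$, is a reduced expression for $z$. By the subword property, $u$ has a half $w=pq$ with $p\in W_I$ and $q\le k$.

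Each component of $I$ is a $\theta$-stable tree, so it contains a fixed vertex or a flipped edge $J=\{s,\theta(s)\}$. In the second case the label is odd, because $s$ and $\theta(s)$ are conjugate in $W_I$. Since $\theta(p^{-1})w_Jp\le w_I$, the ordinary subword property gives $z(w,\tau_J)\le z$.

If $|J|=2$ and $N(w)$ contains neither simple root of $J$, apply Theorem \ref{th:dyer}(iii) to $w^{-1}W_Jw$, with $u_0=u$. It gives $u<\theta(w^{-1})\theta(s)sw<z(w,\tau_J)$, so $z$ does not cover $u$.
\end{proof}

\begin{lemma}\label{le:halves}
Let $w$ and $w'$ be halves of the same twisted identity, so that $w=gw'$ with $g\in\fix$. If $\beta\in N(g)$, then $\beta\in N(w)$ or $\theta\beta\in N(w)$. In particular, $N(g)$ contains no fixed root.
\end{lemma}
\begin{proof}
Otherwise $-g^{-1}\beta$ and its image under $\theta$ would both belong to $N(w')$.
\end{proof}

\section{Finite Coxeter groups}\label{se:finite}

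Instead of studying $(u,v)$ directly, we study its complement in the sphere $(u,v)_\I$.

\begin{lemma}\label{le:join}
Let $W=\mathfrak S_{2n+1}$, let $\theta$ be conjugation by the longest element $w_0$, and let $u\in\iot$. Any non-empty set of twisted involutions of the form $ur$, with $r$ a transposition, has a least upper bound in $\Br(\twist)$. This bound is not a twisted identity.
\end{lemma}
\begin{proof}
The map $z\mapsto w_0z$ is an anti-isomorphism from $\Br(\twist)$ to the Bruhat order on involutions. It takes $\iot$ to the involutions with exactly one fixed point. Regard the $2$-cycles of an involution $\pi$ as intervals $[l,r]$, called {\em arcs}.

Bruhat order is given by pointwise comparison of the functions
\[
a_\pi(i,j)=|\{k\le i\mid\pi(k)\ge j\}|;
\]
see \cite[Theorem 2.1.5]{BB}. For an involution and $j\le i$, we have $a_\pi(i,j)=i-j+1+a_\pi(j-1,i+1)$. It therefore suffices to consider $i<j$, where $a_\pi(i,j)$ is the number of arcs containing $[i,j]$.

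Let $\pi=w_0u$. Since $\pi$ has only one fixed point, the elements $ur\in\twist$ correspond to the involutions obtained by deleting one arc of $\pi$. Let $E$ be a non-empty set of arcs. We need an involution $\pi_E$ such that $a_{\pi_E}(i,j)=a_\pi(i,j)-1$ if some member of $E$ contains $[i,j]$, and $a_{\pi_E}(i,j)=a_\pi(i,j)$ otherwise.

List the inclusion-maximal members of $E$ from left to right as $[l_1,r_1],\dots,[l_k,r_k]$. Delete these $k$ arcs from $\pi$, and insert the arc $[l_{p+1},r_p]$ whenever $l_{p+1}<r_p$. All endpoints remain distinct, so we obtain an involution $\pi_E$. The indices $p$ with $[i,j]\subseteq[l_p,r_p]$ are consecutive. If there are $q$ of them, exactly $\max(q-1,0)$ inserted arcs contain $[i,j]$. Thus $\pi_E$ is as required. It has fewer arcs than $\pi$, so it has at least three fixed points.
\end{proof}

\begin{theorem}\label{th:finite}
If $W$ is finite, then $\Br(\iot)$ has the ball--sphere property for every $\theta$.
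\end{theorem}
\begin{proof}
First take $W$ and $\theta$ as in Lemma \ref{le:join}. Full intervals are spheres by \cite{H2}. Suppose $[u,v]$ is not full, and put $Z=(u,v)_\I\setminus\iot$. For $z\in Z$, let $\kappa(z)$ be the least upper bound of the twisted involutions $ur\le z$, where $r$ is a transposition. By Lemmas \ref{le:minimal} and \ref{le:join}, $\kappa$ is a well-defined map $Z\to Z$. It is order preserving and idempotent, and $\kappa(z)\le z$.

If $z$ is minimal with $\kappa(z)\ne z$, then every element of $Z$ strictly below $z$ is at most $\kappa(z)$. The link of $z$ is therefore a cone, and deleting $z$ is a collapse. Repeating this, we collapse $Z$ onto $\kappa(Z)$. The least upper bound of all twisted involutions $ur\le v$ is not in $\iot$, so it differs from $v$ and is the maximum of $\kappa(Z)$. Thus $Z$ is collapsible.

By Lemma \ref{le:PL}, $(u,v)$ is non-empty. It follows that $\Br(\iot)$ is graded. The link of a vertex $z$ in $\Delta((u,v))$ is $\Delta((u,z))*\Delta((z,v))$. By induction on $\rho(v)-\rho(u)$, it is a PL ball or sphere of dimension $\rho(v)-\rho(u)-3$. Hence $(u,v)$ is a PL manifold of the same dimension as $(u,v)_\I$, and Lemma \ref{le:PL} shows that it is a ball.

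A general finite system is a product of $\theta$-stable factors, each of which is irreducible or consists of two components interchanged by $\theta$. Factors with the NOF property are covered by \cite{AHH}. The others are $A_{2n}$, treated above, and $I_2(m)$ with $m$ odd and $\theta\ne\mathrm{id}$. In the last case $\twist\setminus\iot=\{w_0\}$, so all intervals are full.

Finally, $\Br(\iot)$ is the product of the posets of the factors. Thus $\Delta([u,v])$ triangulates a product of PL balls, and is a PL ball of dimension $\rho(v)-\rho(u)$. The link of its edge $\{u,v\}$ is $\Delta((u,v))$, which is consequently a PL ball or sphere of the required dimension. Being a subcomplex of the sphere $\Delta((u,v)_\I)$ of the same dimension, it is a sphere exactly when the two coincide.
\end{proof}

\section{Gradedness}\label{se:graded}

A {\em gap} is a covering relation $u<v$ in $\Br(\iot)$ with $\rho(v)-\rho(u)\ge2$. The poset is graded if and only if it has no gaps.

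\subsection{A sufficient condition}
The next theorem reduces gradedness to the finite case. As in \cite{H1}, we view $\twist$ as the fixed point set of the automorphism $\varphi(g)=\theta(g^{-1})$ of $\Br(W)$. By Lemma \ref{le:minimal}, if $z\notin\iot$ covers $u\in\iot$ in $\Br(\twist)$, then $u^{-1}z$ is a reflection commuting with $\sigma_u$. Let $R(u)$ be the set of these reflections.

\begin{theorem}\label{th:criterion}
If $R(u)$ generates a finite group for every $u\in\iot$, then $\Br(\iot)$ is graded.
\end{theorem}
\begin{proof}
Suppose $u<v$ is a gap. All atoms of $[u,v]_\I$ then lie in $uR(u)$, and they are also atoms of $[u,v]_W$. (Indeed, such an atom $z$ has $\ell(u)<\ell(z)<2\rho(z)=\ell(u)+2$.)

The finite group generated by $R(u)$ and $\sigma_u$ preserves the interior of the Tits cone. By averaging, it fixes a linear functional $f$ in that interior. The stabiliser $W'$ of $f$ in $W$ is a finite reflection group with roots $\Phi'=\Phi\cap\ker f$.

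{\em Step 1: every atom $us_\beta$ of $[u,v]_W$ has $f(\beta)=0$.} Otherwise, choose a minimal $z\in(u,v]_\I$ such that $[u,z]_W$ has an atom with $f(\beta)\ne0$. For a suitable choice of $f'=\pm f$, the set $\mathcal A$ of atoms of $[u,z]_W$ whose labels satisfy $f'(\beta)>0$ is non-empty. It does not contain all atoms, because those of $[u,z]_\I$ have $f(\beta)=0$. For an atom $us_\beta$ we have $\varphi(us_\beta)=us_{\sigma_u\beta}$ and $\sigma_u\beta>0$, so $\mathcal A$ is $\varphi$-stable.

Order $\Phi^+$ by decreasing $f'(\beta)/\mathrm{ht}(\beta)$, where $\mathrm{ht}$ is the sum of the coefficients, and break ties lexicographically using $\beta/\mathrm{ht}(\beta)$. This is a reflection order. By Theorem \ref{th:dyer}(i), the maximal chains through $\mathcal A$ form a proper initial segment of a shelling of the sphere $(u,z)_W$. They therefore generate a ball, and this ball is $\varphi$-stable. By Brouwer's theorem, $\varphi$ preserves a non-empty chain in it, and hence fixes each element of that chain. We have found a twisted involution below $z$ and weakly above a member of $\mathcal A$, contrary to the choice of $z$.

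{\em Step 2: $[u,v]_W\subseteq uW'$.} If the two lower labels of an interval of length two lie in $\ker f$, so do the two upper labels, by Theorem \ref{th:dyer}(ii). Starting from Step 1, induction on length shows that all labels in $[u,v]_W$ lie in $\Phi'$.

{\em Step 3.} Write $u=u_0u'$ and $v=u_0v'$ as in Theorem \ref{th:dyer}(iii). A maximal chain of $[u,v]_W$ gives a chain in $\Br(W')$. Thus $u'<v'$, and their lengths in $W'$ differ by at least four.

The map $\sigma_0=\theta\circ u_0=\sigma_u(u')^{-1}$ fixes $f$ and preserves $\Phi'\cap\Phi^+$. Its square belongs to $W'$, and is therefore trivial. So conjugation by $\sigma_0$ is an involutive automorphism $\theta'$ of the Coxeter system $W'$. The involutions $\sigma_0u'=\sigma_u$ and $\sigma_0v'=\sigma_v$ negate no roots, whence $u',v'\in\iota(\theta')$ by Lemma \ref{le:springer}.

By Theorem \ref{th:finite}, some $g\in\iota(\theta')$ satisfies $u'<g<v'$. Now $\sigma_0g$ is $W'$-conjugate to $\sigma_0$, and hence to $\sigma_u$. This means that $u_0g\in\iot$. Since $u<u_0g<v$, we have a contradiction.
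\end{proof}

\subsection{Obstructions}

\begin{definition}
An {\em arm} is an induced subgraph $K$ of the Coxeter graph which is a path of type $A_{2n}$, $n\ge1$, and is reversed by $\theta$. Let $L(K)$ be the set of vertices outside $K$ which are adjacent to at least one end of $K$ and to no interior vertex of $K$.
\end{definition}

We shall produce gaps with the following lemma.

\begin{lemma}\label{le:gap}
Let $w$ and $w'$ be halves of $u$ and $v$, with $\ell(w')=\ell(w)+2$. Call $(p,\gamma)$ a {\em witness} if $p$ is a half of $u$, $\gamma$ is a positive fixed root, and either
\begin{enumerate}
\item[(a)] $s_\gamma p\le w'$, or
\item[(b)] $\gamma=\beta+\theta\beta$ for a root $\beta$ with $\theta\beta\in N(p)$ and $s_\beta p\le w'$.
\end{enumerate}
If two witnesses give different elements $z(p,\gamma)$, then $u<v$ is a gap.
\end{lemma}
\begin{proof}
Put $q=s_\gamma p$ in case (a), and $q=s_\beta p$ in case (b). In case (b), $(\beta,\theta\beta)=-1$, so $s_\beta\gamma=\theta\beta$ and $s_{\theta\beta}s_\gamma s_\beta=s_\gamma$. In both cases, therefore, $\gamma\in N(q)$ and $z(p,\gamma)=\theta(q^{-1})\cdot s_\gamma q$. Since $s_\gamma q<q\le w'$ and the product $v=\theta((w')^{-1})w'$ is reduced, $u<z(p,\gamma)<v$. As $\rho(v)-\rho(u)=2$, the interval $(u,v)_\I$ has exactly two elements, and we have shown that neither is in $\iot$.
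\end{proof}

\begin{proposition}\label{pr:obstructions}
Let $K$ be an arm with ends $x$ and $y$. Let $a\in L(K)$ be adjacent to $x$, and put $b=\theta(a)$. Then $\Br(\iot)$ is not graded in any of the following cases, where edges among the named vertices have label $3$ unless stated otherwise:
\begin{enumerate}
\item $a=b$;
\item $a\sim b$ and $a\not\sim y$;
\item $a\sim b$ and $a\sim y$;
\item $a\ne b$, $a\not\sim b$ and $a\sim y$;
\item $a\not\sim b$, $a\not\sim y$, $m(x,a)=m(y,b)\ge4$, and $(K\setminus\{x\})\cup\{b\}$ generates a finite group;
\item $K\cup\{a,b\}$ is an arm, $K\cup\{a',b'\}$ is a different arm with $a'\sim x$ and $b'=\theta(a')$, and $b$ is not adjacent to both $a'$ and $b'$.
\end{enumerate}
\end{proposition}

Case (1) with $|K|=2$ is \cite[Example 4.7]{H3}.

\begin{proof}
Write the positive roots of $K$ as $\eps_i-\eps_j$, $-n\le i<j\le n$, so that $\theta(\eps_i-\eps_j)=\eps_{-j}-\eps_{-i}$. We take $\alpha_x=\eps_{-n}-\eps_{1-n}$. The two central vertices $s,t$ have $\alpha_s=\eps_{-1}-\eps_0$ and $\alpha_t=\eps_0-\eps_1$. Put
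\[
\lambda=\eps_{-n}-\eps_0,\qquad\nu=\theta\lambda=\eps_0-\eps_n,\qquad\gamma_1=\lambda+\nu.
\]
Let $A$ be the product of the vertices on the path from $s$ to $x$, in this order and omitting $x$. Then
\[
N(A)=\{\eps_{-j}-\eps_0\mid0<j<n\},\qquad A\alpha_x=\lambda.
\]
Moreover, $A\in W_{K\setminus\{x,y\}}$, so $A$ commutes with $L(K)$.

We test admissibility with the functional $h(\beta)=\beta_s-\beta_t$. It satisfies $h(\theta\beta)=-h(\beta)$, and $h=1$ on $N(Ax)=N(A)\cup\{\lambda\}$. If $\beta$ is supported on $K\cup L(K)$, then
\begin{equation}\label{eq:h}
h(s_\lambda\beta)=h(\beta)-(\beta,\lambda)=-\beta_x-\sum_{c\in L(K)}(\alpha_x,\alpha_c)\beta_c.
\end{equation}

{\bf Cases (1)--(5).} Let $K'=K\setminus\{x\}$. We take $w=AXD$ and $w'=AxX'D$, where $D\in W_P$ and $X$, $X'$, $P$ are as follows.
\[
\begin{array}{c|ccccc}
&(1)&(2)&(3)&(4)&(5)\\\hline
X&e&a&a&a&a\\
X'&a&ab&ab&ab&ax\\
P&K'&K'&K'\cup\{a\}&K'\cup\{a,b\}&K'\cup\{b\}
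\end{array}
\]
Each $W_P$ is finite. Except in case (4), let $D=w_{P\setminus\{y\}}w_P$, so that $N(D)=\{\beta\in\Phi_P^+\mid\beta_y>0\}$.

In case (4), $P$ has type $D_{2n+1}$. We use coordinates $e_j$ $(-n<j\le n)$ and $e_*$ for $\Phi_P$, in which $\eps_i-\eps_j=e_i-e_j$, $\alpha_a=e_n-e_*$ and $\alpha_b=e_n+e_*$. Define $D$ by
\[
N(D)=\{e_j-e_n,\ e_j\pm e_*,\ e_j+e_k\ \mid\ |j|,|k|<n,\ j\ne k\}.
\]
This is an inversion set: it consists of the positive roots on which a functional $f$ is negative, when the values $f(e_j)$, $|j|<n$, are negative and decreasing, $f(e_*)=0$, and $f(e_n)$ is large.

In all five cases $A$ permutes $N(D)$, so $N(w)=N(A)\cup N(X)\cup XN(D)$. The roots in $XN(D)$ have $\beta_y>0$ and $\beta_x=0$. The other roots listed have $\beta_x=\beta_y=0$, and $\theta$ sends none of them to another or to itself. Hence the product $AXD$ is reduced and $w$ is admissible.

Furthermore, $\nu\in XN(D)$. Indeed, $X$ fixes $\nu$ in cases (1), (2) and (5), it permutes $N(D)$ in case (3), and $\nu=a(e_0-e_*)$ in case (4). Also, $s_\lambda w=AxXD$ is a subword of $w'$. Thus $(w,\gamma_1)$ is a witness, provided the product $w'$ is reduced and admissible. To check this, note that the roots associated with $w'$ are those in
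\[
N(Ax)\cup s_\lambda\bigl(N(X')\cup X'N(D)\bigr).
\]

In cases (1)--(4), every $\beta\in N(X')\cup X'N(D)$ is a positive root which has $\beta_x=0$ and a positive coefficient at a neighbour of $x$ in $L(K)$. This is immediate in (1)--(3). In (4), it follows from $abN(D)=\{e_j+e_n,e_j\pm e_*,e_j+e_k\}$. By \eqref{eq:h}, $s_\lambda\beta$ is a positive root with $h>0$. So $w'$ is reduced and admissible.

A second witness is $(w,\alpha_a)$ in case (1), and $(w,\alpha_a+\alpha_b)$ in cases (2) and (3), since the corresponding reflection takes $w$ to the subword $AX'D$. In case (4), $ab\in\fix$, so $\tilde w=abw=AbD$ is another half of $u$. We have $\nu=b(e_0+e_*)\in N(\tilde w)$ and $s_\lambda\tilde w=AxbD\le w'$. Thus $(\tilde w,\gamma_1)$ is a witness, and
\[
z(\tilde w,\gamma_1)=z(w,\gamma_1+2\alpha_a+2\alpha_b)\ne z(w,\gamma_1).
\]

In case (5), let $r=-(\alpha_x,\alpha_a)>1$ and $\lambda'=\lambda+r\alpha_a$. Here $X'$ does not commute with $A$, and the roots associated with $w'$ are instead those in
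\[
N(Ax)\cup\{s_\lambda\alpha_a,\,s_\lambda\lambda'\}\cup s_\lambda s_{\lambda'}N(D).
\]
They are positive, and \eqref{eq:h} gives $h(s_\lambda\alpha_a)=r$ and $h(s_\lambda\lambda')=r^2-1$. For $\beta\in N(D)$, put
\[
k=-(\beta,\lambda')=-(\beta,\lambda)=-(A^{-1}\beta,\alpha_x)\ge0.
\]
Then $h(s_\lambda s_{\lambda'}\beta)=k(r^2-1)$. If $k=0$, the root $s_\lambda s_{\lambda'}\beta$ is $\beta$ itself, and $\beta_y>\beta_x$. So every root in $N(w')$ either has $h>0$, or has $h=0$ and a larger coefficient at $y$ than at $x$. Therefore $w'$ is admissible. Finally, $\theta\lambda'=\nu+r\alpha_b\in N(w)$ and $s_{\lambda'}w=AaxD\le w'$, so $(w,\lambda'+\theta\lambda')$ is a second witness.

{\bf Case (6).} If $b\not\sim a'$, let $c=a'$. Otherwise let $c=b'$; then $b\not\sim b'$ and $a\sim b'$. The graph $P=K\cup\{b,c\}$ has type $A$ or $D$. Put $D=w_Kw_P$ and $C=w_Kw_{K\cup\{c\}}$. Then
\[
N(C)=\Phi^+_{K\cup\{c\}}\setminus\Phi_K\ \subseteq\ N(D)=\Phi_P^+\setminus\Phi_K.
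\]
Both sets are $W_K$-stable, and $D=CC'$ is a reduced product for some $C'$. Explicitly, $C$ is the product of the vertices along the path $K\cup\{c\}$, starting at $c$. Hence
\[
\gamma_2=C\alpha_{\theta(c)}=\gamma_1+\alpha_{a'}+\alpha_{b'}
\]
is a fixed root orthogonal to $\Phi_K$. Let $\lambda'=Ax\alpha_a=\lambda+\alpha_a$, and take
\[
w=AxD,\qquad w'=Ax\,a\,C\,\theta(c)\,C'.
\]
Since $N(w)=N(Ax)\cup N(D)$ and $\theta(b),\theta(c)\notin P$, the element $w$ is admissible.

The roots associated with $w'$ are those in $N(Ax)\cup\{\lambda'\}$, where $h=1$, together with the roots $s_{\lambda'}\beta$ for
\[
\beta\in N(C)\cup\{\gamma_2\}\cup s_{\gamma_2}\bigl(N(D)\setminus N(C)\bigr).
\]
Each such $\beta$ has $\beta_a=0$ and $\beta_c>0$. For the last set, this holds because $\delta\in N(D)\setminus N(C)$ has $\delta_b>0$ and $(\delta,\gamma_2)=\delta_c+\delta_b(\alpha_b,\gamma_2)<\delta_c$. Thus $\beta$ and $s_{\lambda'}\beta$ are positive. Using \eqref{eq:h} and $\beta_a=0$, we get
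\[
h(s_{\lambda'}\beta)=h(\beta)-(\beta,\lambda)-(\beta,\alpha_a)=\bigl(1-(\alpha_a,\alpha_{a'})\bigr)\beta_{a'}-(\alpha_a,\alpha_{b'})\beta_{b'},
\]
which is positive by the choice of $c$. So $w'$ is reduced and admissible.

The elements $s_{\lambda'}w=AxaD$ and $s_{\gamma_2}w=AxC\theta(c)C'$ are subwords of $w'$, and $\theta\lambda'=\nu+\alpha_b\in N(w)$. Hence $(w,\lambda'+\theta\lambda')$ and $(w,\gamma_2)$ are witnesses with different roots.

In every case, Lemma \ref{le:gap} gives a gap.
\end{proof}

\begin{example}
Let the Coxeter graph be the path $a,s,t,b$ with edge labels $m,3,m$, where $4\le m<\infty$, and let $\theta$ reverse it. By case (5),
\[
e\,\ul a\,\ul t\,\ul b\,\ul t\cdots\ <\ e\,\ul s\,\ul a\,\ul s\,\ul t\,\ul b\,\ul t\cdots
\]
is a gap, where the alternating words in $t$ and $b$ have $m-1$ letters. For $m=4$ the group is $\widetilde C_3$.
\end{example}

\subsection{The simply laced case}

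\begin{theorem}\label{th:laced}
Let $W$ be simply laced. Then $\Br(\iot)$ is graded if and only if every arm $K$ satisfies the following condition.
\begin{itemize}
\item[$(*)$] No vertex of $L(K)$ is adjacent to both ends of $K$, and two distinct vertices of $L(K)$ are non-adjacent exactly when $\theta$ interchanges them.
\end{itemize}
\end{theorem}

We prepare the proof with two lemmas. In both, $W$ is simply laced and irreducible, all arms satisfy $(*)$, and $J=\{s,t\}$ is an edge flipped by $\theta$.

By $(*)$, adding a $\theta$-orbit in $L(K)$ to an arm $K$ gives another arm. Apply this along a shortest path from $J$ to a given vertex. It shows that every orbit other than $J$ consists of two non-adjacent vertices. So $\fix$ is generated by $w_J$ and the elements $c\theta(c)$, $c\notin J$. Let $H$ be the subgroup generated by the latter.

\begin{lemma}\label{le:tri}
For each $g\in H$, one of the following holds:
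\begin{enumerate}
\item[(i)] $g\alpha_t=\alpha_t$;
\item[(ii)] $(\alpha_t,g\alpha_t)=1$ and $(\alpha_t,g\alpha_s)=-1$;
\item[(iii)] $(\alpha_t,g\alpha_t)\le-1$ and $(\alpha_t,g\alpha_s)\le-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H_0$ be generated by those generators of $H$ whose orbits are not adjacent to $J$. It fixes $\alpha_s$ and $\alpha_t$, so we may assume that $g$ is minimal in $H_0gH_0$. Fix a reduced word for $g$ in $H$. Let $\Sigma$ be the subgraph induced by $J$ and the orbits occurring in this word. Divide $\Sigma$ into layers by distance from $J$.

A letter not adjacent to $J$ must be preceded by a letter with which it does not commute. Iterating this, we see that $\Sigma$ is connected, and that every letter in layer $k$ is preceded by a subword running through layers $1,\dots,k-1$. Similarly, it is followed by a subword running through layers $k-1,\dots,1$.

If each layer is a single orbit, then $\Sigma$ is an arm. In the coordinates of the previous proof, $g\alpha_t=\eps_0-\eps_j$ and $g\alpha_s=\eps_{-j}-\eps_0$ for some $j\ge1$. This gives (i) or (ii).

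Otherwise, let $k$ be the first layer with more than one orbit. The earlier layers form an arm $K$, and layer $k$ is contained in $L(K)$. Let $g_1,\dots,g_{k-1}$ be the generators in layers $1,\dots,k-1$. Our word has a subword
\[
g_*=g_1\cdots g_{k-1}\,(ab)(a'b')\,g_{k-1}\cdots g_1,
\]
where $\{a,b\}\ne\{a',b'\}$ are orbits in layer $k$. Use the notation $x,\lambda,\nu$ for $K$ as before, with $a,a'\sim x$. By $(*)$,
\[
(\alpha_t,g_*\alpha_t)=(\nu+\alpha_b,\nu+\alpha_{b'})=-1,\qquad(\alpha_t,g_*\alpha_s)=(\nu+\alpha_b,\lambda+\alpha_{a'})=-2.
\]
For $\alpha\in\{\alpha_s,\alpha_t\}$, the function $p\mapsto(\alpha_t,p\alpha)$ is weakly decreasing on $\Br(W_{S\setminus J})$. Indeed, if $p<ps_\beta$ with $\beta\in\Phi^+_{S\setminus J}$, it changes by $-(\alpha,\beta)(\alpha_t,p\beta)\le0$. Since $g_*\le g$, we obtain (iii).
\end{proof}

\begin{lemma}\label{le:commute}
For every $u\in\iot$, the reflections in $R(u)$ commute.
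\end{lemma}
\begin{proof}
Let $\tau=\alpha_s+\alpha_t$. By Lemma \ref{le:minimal}, two elements of $uR(u)$ have the form $z(w,\tau)$ and $z(w',\tau)$, where each of $N(w)$ and $N(w')$ contains $\alpha_s$ or $\alpha_t$. Say $\alpha_t\in N(w)$. Write $w=gw'$ with $g\in\fix$. By Lemma \ref{le:halves}, $N(g)$ has no fixed root, so $g\in H$. The two reflections are $w^{-1}s_\tau w$ and $w^{-1}s_{g\tau}w$. They are equal in case (i) of Lemma \ref{le:tri}, and $(\tau,g\tau)=0$ in case (ii). Assume, then, that (iii) holds.

Consider the convex set
\[
\Psi=\{\beta\in\Phi\mid w^{-1}\beta<0,\ w^{-1}\theta\beta>0\}=N(w)\cup-\theta N(w).
\]
It is the image under $g$ of the corresponding set for $w'$. It therefore contains $g\alpha_s$ or $g\alpha_t$, as well as $\alpha_t$. By \eqref{eq:convex} and (iii), $g\alpha_t\in\Psi$ and $(\alpha_t,g\alpha_t)=-1$. Lemma \ref{le:halves} also gives
\begin{equation}\label{eq:choice}
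\{\beta,-\theta\beta\}\subseteq\Psi\quad\text{or}\quad\{-\beta,\theta\beta\}\subseteq\Psi\qquad\text{for each }\beta\in N(g).
\end{equation}

Choose a reduced word $g_1\cdots g_l$ for $g$ in $H$, and put $\xi_i=g_1\cdots g_i\alpha_t$. Since $t$ has at most one neighbour in each orbit, $\xi_i-\xi_{i-1}$ is zero or a root in $N(g)$. Hence $(\xi_{i-1},\xi_i)\ge1$, and $(\xi_0,\xi_i)$ decreases weakly from $2$ to $-1$. By Lemma \ref{le:tri}, no product $(\xi_i,\xi_j)$ is zero, and it equals $2$ only if $\xi_i=\xi_j$.

Let $i$ be the first index with $(\xi_0,\xi_i)=-1$, and put $\xi=\xi_{i-1}$. Then $(\xi_0,\xi)=1$, so $\eta=\xi-\xi_0$ is a root. Being a sum of members of $N(g)$, it belongs to $N(g)$.

We claim that $(\xi,\xi_l)=1$. If not, some $j>i$ has $(\xi,\xi_{j-1})\ge1$ and $(\xi,\xi_j)\le-1$. As $(\xi_0,\xi_{j-1})=(\xi_0,\xi_j)$, this gives $(\eta,\xi_j-\xi_{j-1})\le-2$, contradicting the convexity of $N(g)$.

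It follows that $\zeta=\xi_l-\xi$ is also a root in $N(g)$, and
\[
(\zeta,\xi_0)=-2,\qquad(-\eta,\xi_l)=-2,\qquad(\eta,\zeta)=1.
\]
Since $\xi_0,\xi_l\in\Psi$, neither $\zeta$ nor $-\eta$ is in $\Psi$. By \eqref{eq:choice}, $\theta\zeta$ and $-\theta\eta$ are. By \eqref{eq:convex}, $\Psi$ thus contains both $\xi_0+\xi_l$ and $\theta(\zeta-\eta)=\theta(\xi_0+\xi_l-2\xi)$.

Now $(\xi_0,\theta\xi_0)=(\xi_l,\theta\xi_l)=-1$, while Lemma \ref{le:tri} gives $(\xi_0,\theta\xi)=(\xi_l,\theta\xi)=-1$ and $(\xi_0,\theta\xi_l)\le-2$. Therefore
\[
\bigl(\xi_0+\xi_l,\ \theta(\xi_0+\xi_l-2\xi)\bigr)=2+2(\xi_0,\theta\xi_l)\le-2,
\]
which contradicts \eqref{eq:convex}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:laced}]
Suppose an arm $K$ violates $(*)$. If a vertex of $L(K)$ is adjacent to both ends, we are in case (1), (3) or (4) of Proposition \ref{pr:obstructions}. If not, but some orbit in $L(K)$ is an edge, we are in case (2). Otherwise, two vertices from different orbits in $L(K)$ are non-adjacent, and we are in case (6). So $\Br(\iot)$ is not graded.

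Conversely, suppose all arms satisfy $(*)$. Products of graded posets are graded, and factors with the NOF property are covered by \cite[Theorem 4.6]{H3}. We may therefore assume that $W$ is irreducible and that $\theta$ flips an edge. Each $R(u)$ is then a finite set of commuting reflections by Lemma \ref{le:commute}, and Theorem \ref{th:criterion} applies.
\end{proof}

\begin{example}\label{ex:prism}
Take two triangles $\{s,a,a'\}$ and $\{t,b,b'\}$, joined by the edges $st$, $ab'$ and $a'b$. Let $\theta$ interchange $s$ with $t$, $a$ with $b$, and $a'$ with $b'$. The set $L(\{s,t\})$ is a $4$-cycle whose diagonals are the $\theta$-orbits, and $L(K)$ is empty for the other two arms. So $\Br(\iot)$ is graded, although $W$ is infinite and irreducible and NOF fails.
\end{example}

\begin{corollary}\label{co:affine}
Let $W$ be irreducible. Assume that $W$ is affine, or that its graph is simply laced without triangles, or that its graph is a tree with labels at most $4$. The following are equivalent:
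\begin{enumerate}
\item[(i)] $\Br(\iot)$ is graded;
\item[(ii)] $\Br(\iot)$ has the ball--sphere property;
\item[(iii)] $W$ is finite or $\theta$ has the NOF property.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorem \ref{th:finite} and \cite{AHH} give (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is clear. Assume (i), and suppose NOF fails. The only affine types outside the other two classes are $\widetilde A_1$ and $\widetilde G_2$, which have no odd flips, and $\widetilde A_2$, which is excluded by Theorem \ref{th:laced}. In the other two classes the flipped edge is an arm. Divide the graph into layers by distance from it.

Suppose the first few layers form an arm $K\ne S$. The next layer is then $L(K)$. In the simply laced case, $(*)$ and the absence of triangles force it to be a single orbit extending the arm. For a tree, cases (5) and (6) of Proposition \ref{pr:obstructions} force the same; the finite group required in (5) has type $B$. By induction $S$ is an arm, so $W$ is finite.
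\end{proof}

\section{Intervals of arbitrary stable homotopy type}\label{se:universal}

Let $\Gamma$ be a graph on $[n]=\{1,\dots,n\}$ in which no vertex is adjacent to all the others. Let $S$ be the disjoint union of the pairs $J_i=\{s_i,t_i\}$, $i\in[n]$, with $m(s_i,t_i)=3$ and $\theta(s_i)=t_i$. For $i\ne j$, give all four pairs in $J_i\times J_j$ the label $2$ if $ij$ is an edge of $\Gamma$, and the label $\infty$ otherwise. Put
\[
v=e\,\ul s_1\cdots\ul s_n\,\ul t_1\cdots\ul t_n.
\]

\begin{proposition}\label{pr:flag}
For this system, $\Br(\iot)$ is graded, $v\in\iot$ and $\rho(v)=2n$. The poset $Z=(e,v)_\I\setminus\iot$ is homotopy equivalent to the clique complex of $\Gamma$.
\end{proposition}
\begin{proof}
The generators of $\fix$ are reflections in fixed roots, so by Lemma \ref{le:halves} each $u\in\iot$ has a unique half $w$. By Lemma \ref{le:minimal}, the members of $R(u)$ have the form $w^{-1}w_{J_i}w$, where $J_i$ contains a left descent of $w$. Left descents generate a finite group, so these pairs $J_i$ commute with one another. Theorem \ref{th:criterion} now gives gradedness.

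The elements $e\ul c$, $c\in S$, are distinct, and $e\ul c\le z$ whenever $c$ is a right descent of $z\in\twist$. By the subword property, every expression without repeated letters is therefore reduced, and $[e,v]_\I$ is the Boolean lattice of subwords of $v$. Write $(U,T)$ for the subword with letters $s_i$, $i\in U$, and $t_j$, $j\in T$. It lies outside $\iot$ exactly when some letter $c$, preceded by the prefix $q$, gives a fixed root $\beta=q\alpha_c$.

If $c=s_i$, then $\beta$ involves no $t_j$, and is not fixed. Let $c=t_i$, so that $\beta_{t_i}=1$. Suppose $q$ contains a letter whose index $j\ne i$ is not adjacent to $i$ in $\Gamma$. That letter has a positive coefficient in $\beta$. If $\beta$ were fixed, we would have $i\in U$ and $\beta_{t_j}>0$, whence $\beta_{s_i}\ge1+2\beta_{t_j}>\beta_{t_i}$, a contradiction. If $q$ contains no such letter, then $\beta=\alpha_{s_i}+\alpha_{t_i}$ when $i\in U$, and $\beta=\alpha_{t_i}$ when $i\notin U$.

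Thus $(U,T)\notin\iot$ if and only if some $i\in U\cap T$ is adjacent in $\Gamma$ to all of $U\setminus\{i\}$ and to all $j\in T$ with $j<i$. In particular, $v\in\iot$.

Consider the order preserving map $Q\mapsto(Q,Q)$ from the non-empty cliques of $\Gamma$ to $Z$. The cliques mapped weakly below $(U,T)\in Z$ are those contained in $U\cap T$. They form a cone whose apex is the index $i$ above. By Quillen's fibre lemma \cite[Theorem 10.5]{Bj}, the map is a homotopy equivalence.
\end{proof}

\begin{example}
If $\Gamma$ has $n\ge2$ vertices and no edges, then $Z$ is homotopy equivalent to $n$ points. By Alexander duality in the $(2n-2)$-sphere $(e,v)_\I$, the only non-zero reduced homology group of $(e,v)$ is $\widetilde H_{2n-3}\cong\Z^{n-1}$. So the M\"obius function of $\Br(\iot)$ takes the value $\mu(e,v)=1-n$.
\end{example}

\begin{theorem}\label{th:universal}
For every non-empty finite simplicial complex $X$, there are $(W,S)$ and $\theta$ such that $\Br(\iot)$ is graded and has an open interval homotopy equivalent to an iterated suspension of $X$.
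\end{theorem}
\begin{proof}
Embed $X$ as a proper subcomplex of a sphere. Its complement deformation retracts onto a finite complex $Y$. Let $\Gamma$ be the $1$-skeleton of the barycentric subdivision of $Y$, with a path of three edges attached at one vertex. No vertex of $\Gamma$ is adjacent to all the others, and its clique complex is homotopy equivalent to $Y$.

In Proposition \ref{pr:flag}, $\Delta((e,v))$ is a deformation retract of the complement of $\Delta(Z)\simeq Y$ in a sphere. Thus $X$ and $(e,v)$ are both Spanier--Whitehead duals of $Y$. It follows \cite{SW} that some iterated suspension of $(e,v)$ is homotopy equivalent to an iterated suspension of $X$.

It remains to realise suspensions. Multiply $W$ by $A_1\times A_1$, and let $\theta$ interchange the new generators. This multiplies $\Br(\iot)$ by a two-element chain, which preserves gradedness. The proper part of the product of $[e,v]$ with this chain is homotopy equivalent to the suspension of $(e,v)$, for instance by \cite[Theorem 4.9]{H3}.
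\end{proof}

\section{Further comments and open questions}\label{se:open}

\subsection{Gradedness}
For simply laced groups, the proofs in Section \ref{se:graded} show that gradedness can only fail through a gap with $\rho(v)-\rho(u)=2$. For general labels the classification remains open. It cannot depend on the unlabelled graph and the flipped labels alone. Indeed, two flipped edges with label $3$, completely joined to each other, give a non-graded poset if the joining labels are $3$ (Proposition \ref{pr:obstructions}), and a graded one if they are $\infty$ (Proposition \ref{pr:flag}).

\begin{question}
Does every non-graded $\Br(\iot)$ have a gap with $\rho(v)-\rho(u)=2$?
\end{question}

\subsection{Interval topology}
By Theorem \ref{th:universal}, gradedness does not imply the ball--sphere property. Our examples use the label $\infty$, however, and we have not decided the following, even for Example \ref{ex:prism}.

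\begin{question}
If $W$ is simply laced and all arms satisfy $(*)$, does $\Br(\iot)$ have the ball--sphere property?
\end{question}

\end{document}
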